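# ARCHIPELAGO GROUPS AND TILINGS OF INFINITE WORDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *archipelago group* of a sequence of groups is their topologist's product with the finite words factored out. Conner, Hojka and Meilstrup stated that for nontrivial countable groups it is isomorphic to $\mathscr A(\mathbb Z)$ or to $\mathscr A(\mathbb Z_2)$, according as finitely or infinitely many of the groups contain an involution. We give a short proof that treats both cases at once, and so also confirm their conjecture that these two groups are isomorphic. The main tool is a lemma of linear algebra on the repetitions in an infinite word.

## 1. Introduction

The harmonic archipelago is a disc on which a sequence of hills of equal height has been raised, their bases shrinking to a boundary point. A loop can be pulled over finitely many of the hills, but not over all of them. Its fundamental group accordingly consists of infinite words, from which finitely many letters may be deleted at will. Drawing the letters from arbitrary groups $G_n$ gives the *archipelago group*
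$$\mathscr A(G_n)=\circledast_n G_n\,/\,\langle\!\langle *_n G_n\rangle\!\rangle ,$$
written $\mathscr A(G)$ if every $G_n$ is a copy of $G$.

The main theorem of Conner, Hojka and Meilstrup [CHM15, Theorem A] concerns nontrivial countable groups $G_n$. It says that $\mathscr A(G_n)\simeq\mathscr A(\mathbb Z)$ when only finitely many $G_n$ contain an involution, and that $\mathscr A(G_n)\simeq\mathscr A(\mathbb Z_2)$ otherwise. We prove the following statement, which contains both cases and answers Question 1 of that paper.

**Theorem A.** *If $1<|G_n|\le 2^{\aleph_0}$ for every $n$, then*
$$\mathscr A(G_n)\simeq\mathscr A(\mathbb Z)\simeq\mathscr A(\mathbb Z_2).$$

The argument in [CHM15] substitutes letters for letters. Corson [Cor22] pointed out that the resulting homomorphism need not be injective (see Example 6). He then proved $\mathscr A(G_n)\simeq\mathscr A(\mathbb Z)$ for groups as in Theorem A that have no involutions, by methods from [Cor20]. Whether involutions can be allowed is recorded as open in [Cor25].

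We take the outer frame of the proof from Corson. It is a transfinite back-and-forth between subgroups closed under subwords, in which a counting argument keeps each new word apart from the earlier ones. The simplification lies in the step that adds one word. Corson maintains coherent collections of "close order isomorphisms", controls cancellation by reduction schemes, and treats discrete and dense concatenations separately. Here the induction carries only an isomorphism of subgroups, and one construction serves for every word. We cut the word into finer and finer tiles that respect its repetitions (Lemma 7), and place a marker letter at each cut. The markers rule out cancellation. Involutions only require cutting some tiles in three.

The one external result we use is Eda's normal form for infinite words.

## 2. The combinatorial viewpoint

**Definition 1.** A *letter* of *level* $n$ is an element of $G_n\smallsetminus\{1\}$. A *word* is a map from a countable linearly ordered set of *positions* to the letters, with finitely many positions of each level. Order isomorphic words are identified. Two words are *equivalent* if, for every $n$, their letters of level at most $n$ have the same product in $G_1*\dots*G_n$. Under concatenation the classes form the *topologist's product* $\circledast_nG_n$. The image of a word $W$ in $\mathscr A(G_n)$ is denoted by $[W]$.

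Juxtaposition of words always means concatenation. An *interval* is a convex set $I$ of positions, and it spells the *subword* $W|I$. A *cut* divides the positions into an initial and a terminal interval, possibly empty. A nonempty interval lies between two cuts, its *ends*. A word is *reduced* if no nonempty subword is equivalent to the empty word and no two adjacent letters have the same level.

**Theorem 2** ([Eda92, Theorem 1.4 and Corollary 1.7]). *Every word is equivalent to a unique reduced word. Any two reduced words can be written either as $PX$ and $X^{-1}Q$ with $PQ$ reduced, or as $PgX$ and $X^{-1}hQ$, where $g,h$ are letters of the same level, their product $k$ is nontrivial, and $PkQ$ is reduced.*

We therefore regard the elements of $\circledast_nG_n$ as reduced words.

**Definition 3** (cf. [Cor22, Section 2]). For a set $B$ of reduced words, let $F(B)$ consist of the reduced words that are finite concatenations of letters and of subwords of members of $B^{\pm1}$. This set is closed under subwords, and it is a subgroup by Theorem 2. Its image in $\mathscr A(G_n)$ is denoted by $A(B)$.

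Deleting the letters of level at most $n$, and then reducing, is an endomorphism $d_n$ of the topologist's product. The word $d_nW$ is a product of finitely many subwords of $W$, has only levels above $n$, and satisfies $[d_nW]=[W]$. So *every element of $A(B)$ has representatives in $F(B)$ whose levels all exceed a given bound*. Also, if $[W]=1$, then $W$ is a finite product of conjugates of letters, and hence $d_nW=1$ for some $n$.

**Definition 4.** A *match* of *sign* $\varepsilon=\pm1$ of a word $U$ is a bijection $f$ between nonempty intervals of $U$, increasing if $\varepsilon=1$ and decreasing if $\varepsilon=-1$, such that $U(fx)=U(x)^\varepsilon$ for all $x$.

A position in an interval is determined by its level and by its rank among the finitely many positions of that level, counted from an end or from a given position. This gives the following principle.

**Rigidity.** *Two level-preserving bijections from one interval onto intervals of a word, both increasing or both decreasing, coincide if they have the same image or agree at one position.*

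For example, let $X=X^{-1}$ be reduced and nonempty. It has a match $\rho$ of sign $-1$ onto itself, and $\rho^2$ is the identity by rigidity. Let $Y$ be spelled by the positions $x<\rho x$. Since $X$ is reduced, $X\neq YY^{-1}$. Hence, for some letter $g$,
$$X=YgY^{-1},\qquad\text{and so } [X]=1. \tag{$\dagger$}$$

## 3. Further results

The same proof classifies the archipelago groups of larger groups. The following includes [CHM15, Theorem 10].

**Theorem 5.** *Let the groups $G_n$ be nontrivial, and put $\kappa=\min_k\sup_{n\ge k}|G_n|$. The isomorphism type of $\mathscr A(G_n)$ depends only on the cardinal $\kappa^{\aleph_0}$.*

The next example illustrates the failure of letter substitution noted in [Cor22]. It is not used later.

**Example 6.** Index copies $\langle a_s\rangle$ of $\mathbb Z$ by the finite binary strings $s$, and consider the nested words
$$W_s=a_s\,W_{s0}\,a_s\,W_{s1}\,a_s^{-3}.$$
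A nonempty interval of $W=W_\varnothing$ lies in a smallest $W_s$, and then has nonzero exponent sum in $a_s$. Thus $W$ is reduced. Moreover $[W]\ne1$, since all exponent sums of $W$ equal $-1$. The inverse-preserving bijection of $\mathbb Z$ that exchanges $\pm3$ with $\pm2$ turns $W$ into a word whose finite projections are all trivial. So the map in [CHM15, Corollary 16] can have a kernel.

## 4. Proofs

We start with the main observation: finitely many matches can be made to respect a single finite subdivision.

**Lemma 7.** *Given finitely many matches of a reduced word $U$, one can divide $U$ into finitely many nonempty intervals $T$, called tiles, with signs $s(T)=\pm1$, so that the following holds. The domain of each given match $f$ is a union of tiles, and $f$ maps each such tile $T$ onto a tile. If $f$ has sign $\varepsilon$ and $T$ has more than one position, then $s(fT)=\varepsilon s(T)$.*

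*Proof.* For a cut $c$, let $v(c)\in\mathbb Q^{\mathbb N}$ count the positions of each level to the left of $c$. The map $v$ is injective, and each of its coordinates takes finitely many values. Let $E$ be the span of the vectors $v(c)$, where $c$ runs through the ends of the domains and images of the given matches. As $E$ has finite dimension, it projects injectively to some finite set of coordinates. Hence $D=v^{-1}(E)$ is finite.

A given match $f$ of sign $\varepsilon$ carries the cuts of its domain to those of its image. If $a$ is an end of the domain, then
$$v(fc)-v(fa)=\varepsilon\,\bigl(v(c)-v(a)\bigr).$$
So $c\in D$ if and only if $fc\in D$. Cutting $U$ at $D$ therefore gives tiles that are mapped onto tiles.

To assign signs, choose one word from each pair $X\ne X^{-1}$. A tile gets sign $+1$ if it spells a chosen word, and $-1$ if it spells the inverse of one. Any other tile spells a word $YgY^{-1}$ as in $(\dagger)$. Replace it by the three tiles $Y,g,Y^{-1}$ with signs $+1,+1,-1$, omitting empty ones. A match between two such tiles respects this division by rigidity, and it exchanges the outer parts exactly when its sign is $-1$. $\square$

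The next two lemmas describe how to define homomorphisms. They take the place of the coherent collections in [Cor22, Section 3].

**Lemma 8.** *Let $\mathcal X$ be a set of reduced words that contains all letters and is closed under subwords and inverses. Let $\theta$ be a map from $\mathcal X$ to a group that sends letters to $1$, preserves inverses, and satisfies $\theta(XY)=\theta(X)\theta(Y)$ whenever $XY\in\mathcal X$. Then $[X]\mapsto\theta(X)$ defines a homomorphism on $A(\mathcal X)$.*

*Proof.* Extend $\theta$ to $F(\mathcal X)$ by $\theta(X_1\cdots X_m)=\theta(X_1)\cdots\theta(X_m)$. This is well defined, since two subdivisions have a common refinement. It is a homomorphism: in either case of Theorem 2, the value on the product and the product of the values both equal $\theta(P)\theta(Q)$. As $\theta$ kills letters, $\theta(W)=\theta(d_nW)$ for all $n$. Hence $[W]=1$ implies $\theta(W)=1$. $\square$

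Consider words $U=\prod_{i\in\Lambda}U_i$ over $(G_n)$ and $V=\prod_{i\in\Lambda}V_i$ over $(H_n)$, divided into possibly empty *blocks* along the same linear order $\Lambda$. For an interval $J\subseteq\Lambda$, write $U_J$ both for $\prod_{i\in J}U_i$ and for the interval it occupies, and likewise $V_J$.

A *symmetry* of sign $\varepsilon$ is a bijection $\sigma:J\to J'$ between intervals of $\Lambda$, increasing or decreasing according to $\varepsilon$, such that
$$U_{\sigma i}=U_i^{\varepsilon}\quad\text{and}\quad V_{\sigma i}=V_i^{\varepsilon}\qquad(i\in J).$$
The resulting matches $U_J\to U_{J'}$ and $V_J\to V_{J'}$ of sign $\varepsilon$, and their restrictions, are said to be *induced* by $\sigma$.

**Lemma 9.** *Let $\varphi:A(B)\to\mathscr A(H_n)$ be a homomorphism. Call the words in $F(B)$, and the intervals that spell them, old. Suppose that $U$ is reduced, that each $U_i$ is old with $\varphi[U_i]=[V_i]$, and that*

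(a) *$U_J$ is old only if $J$ is finite;*

(b) *the domain of every match of $U$ can be divided into finitely many intervals so that, on each one that is not old, the match is induced by a symmetry.*

*Then $A(B\cup\{U\})$ is generated by $A(B)$ and the elements $[U_J]$, and $\varphi$ extends to a homomorphism on it with $[U_J]\mapsto[V_J]$.*

*Proof.* The part of $U$ to the left of a cut $c$ has the form $U_JX$, with $J$ an initial interval of $\Lambda$ and $X$ old. This proves the claim on generators. Put
$$\pi(c)=[V_J]\,\varphi[X].$$
If $U_{J'}X'$ is a second such form, say with $J\subseteq J'$, then $X=U_{J'\smallsetminus J}X'$. By (a) the set $J'\smallsetminus J$ is finite, so $\varphi[X]=[V_{J'\smallsetminus J}]\,\varphi[X']$. Thus $\pi$ is well defined.

For the interval $I$ between cuts $c\le c'$, put $\delta(I)=\pi(c)^{-1}\pi(c')$. Then $\delta$ is multiplicative on consecutive intervals, and $\delta(U_J)=[V_J]$. For old $I$ we have $\delta(I)=\varphi[U|I]$, as one sees by appending $U|I$ to $X$.

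We claim that $\delta(fI)=\delta(I)^\varepsilon$ for every match $f$ with domain $I$ and sign $\varepsilon$. It suffices to check this on the pieces of a finite subdivision of $I$. By (b), after splitting off partial blocks, we may assume that $I$ is old, or that $I=U_J$ and $f$ is induced by a symmetry $\sigma$. In the first case the claim holds because $\varphi$ is a homomorphism. In the second it holds because $V_{\sigma J}=V_J^\varepsilon$.

Consequently the rules $\theta((U|I)^{\pm1})=\delta(I)^{\pm1}$, and $\theta(X)=\varphi[X]$ for old $X$, are consistent. Apply Lemma 8 to $\theta$. $\square$

A *marker family* for $(H_n)$ is a set $M$ of sequences $t\in\prod_nH_n$ such that $t_n^2\ne1$ for all $n$, and any two distinct members of $M$ agree in only finitely many places.

**Proposition 10.** *Let $B$ and $C$ be sets of reduced words over $(G_n)$ and $(H_n)$ respectively, and let $\varphi:A(B)\to A(C)$ be an isomorphism. Suppose $(H_n)$ has a marker family $M$ with $|M|>|C|+\aleph_0$. Then for every reduced word $U$ over $(G_n)$ there is a reduced word $V$ over $(H_n)$ such that $\varphi$ extends to an isomorphism*
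$$A(B\cup\{U\})\to A(C\cup\{V\}).$$

*Proof.* Call a word or interval *old* if it belongs to, or spells a member of, $F(B)$ or $F(C)$. Otherwise call it *new*. We may assume that $U$ is new, since otherwise the empty word serves as $V$.

We shall construct $V$ and the blocks so that Lemma 9 applies both to $(U,V,\varphi)$ and to $(V,U,\varphi^{-1})$. The two extensions are then mutually inverse on generators, which proves the proposition.

*Step 1: Tiling $U$.* There is a sequence $f_1,f_2,\dots$ of matches of $U$ such that

(i) every match of $U$ is a restriction of some $f_k$;

(ii) every old interval is covered by two old intervals that are domains of matches $f_k$.

Indeed, by rigidity the matches of a given sign that send a position $x$ to a position $y$ unite to a single match. These countably many unions give (i). For (ii), let $R_x$ and $L_x$ be the unions of the old intervals whose first, respectively last, position is $x$. Add to the sequence the identity maps of all intervals $[x,y]$, $R_x$ and $L_x$. An old interval with first position $x$ either equals $R_x$ or lies in an old $[x,y]$, and similarly on the left. This gives (ii).

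Let the only tile of *stage* $0$ be $U$ itself, with sign $+1$. To obtain the tiles of stage $k$, apply Lemma 7 to $f_k$ together with all matches from a tile of stage $k-1$ onto a tile of that stage. These are finite in number by rigidity. They include the identity maps, so each tile of stage $k-1$ is divided into tiles of stage $k$, its *children*. Tiles of different stages are regarded as different.

A match from a tile $T$ onto a tile $T'$ of the same stage is *standard* if its sign is $s(T)s(T')$. Standard matches are closed under composition and inversion, and the only one from $T$ to itself is the identity. By construction, a standard match carries children to children and is standard on each new child. Here we use that single positions are old.

*Step 2: The blocks.* A *leaf* is an old child of a new tile. A *joint* is a cut between two consecutive children of a new tile. That tile is the *parent* of the joint, and the *stage* of the joint is that of the children.

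The leaves are disjoint, and every old tile lies in a leaf. By (ii), every old interval is therefore covered by finitely many leaves. In particular, the leaves partition $U$. No joint is interior to a leaf, so the leaves and joints together form a linearly ordered set $\Lambda$. Induction on $k$ shows:

$(\ddagger)$ *Each end of a leaf or new tile of stage $k$ is an end of $U$ or a joint of stage at most $k$.*

There is thus a joint between any two leaves, and there is a leaf between any two joints. So an infinite interval of $\Lambda$ contains infinitely many of each. Let $U_i=U|i$ for a leaf $i$, and let $U_i$ be empty for a joint $i$. Then $U=\prod_{i\in\Lambda}U_i$, and condition (a) holds for $U$.

Call two joints *alike* if a standard match between their parents carries one to the other. This is an equivalence relation with finitely many classes at each stage. Number the classes $1,2,3,\dots$, taking earlier stages first. Fix $t\in M$, to be specified in Step 5, and define $V_i$ as follows.

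- If $i$ is a joint in the $n$-th class, with parent $T$, let $V_i$ be the single letter $t_n^{s(T)}$. We call it a *marker*.
- If $i$ is a leaf of stage $k$, let $V_i\in F(C)$ represent $\varphi[U_i]$, with all its levels above $k$ and above the levels of all markers of stage at most $k$. Make this choice depend only on $k$ and the word $U_i$, with inverse words receiving inverse choices. If $U_i=U_i^{-1}$, take $V_i$ empty, as $(\dagger)$ permits.

Each stage contributes finitely many blocks, so each level occurs finitely often, and $V=\prod_{i\in\Lambda}V_i$ is a word. All blocks are old, and $\varphi[U_i]=[V_i]$.

*Step 3: Condition* (b) *for $U$.* For a new tile $T$, let $\Lambda(T)$ consist of the leaves in $T$ and the joints interior to $T$. A standard match $T\to T'$ of sign $\varepsilon$ is standard on every new descendant of $T$. It therefore takes each leaf to a leaf of the same stage. It takes each joint to an alike joint, and multiplies the sign of the parent by $\varepsilon$. By the choice of the $V_i$, it is induced by a symmetry $\Lambda(T)\to\Lambda(T')$.

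Now $f_k$ is standard on each new tile of stage $k$ in its domain. Together with (i), this gives (b).

*Step 4: $V$ is reduced and satisfies* (b).

**Claim.** *Let $I$ be a nonempty interval of $V$ that is not contained in the block of a leaf. Then $I$ has exactly one position of least level. This position is a marker, and if its joint has parent $T$, then $I\subseteq V_{\Lambda(T)}$.*

If $I$ meets the block of a leaf, then by $(\ddagger)$ it contains the marker at one end of that leaf. This marker has lower level than every letter of the block. So any position of least level in $I$ is a marker. Take one, with parent $T$. By $(\ddagger)$ again, any markers at the ends of $T$ have earlier stage, and hence lower level. They lie outside $I$, so $I\subseteq V_{\Lambda(T)}$. A marker of the same level in $V_{\Lambda(T)}$ belongs to an alike joint with the same parent $T$, and so is the same marker. This proves the claim.

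A word with just one letter of least level is not equivalent to the empty word, and it is not a pair of letters of the same level. As the blocks are reduced, the claim shows that $V$ is reduced.

Let $f:I\to I'$ be a match of $V$ of sign $\varepsilon$, with $I$ new. The claim applies to both $I$ and $I'$, and $f$ maps the least marker of $I$ to that of $I'$. These have the same level $n$, so their joints are alike, say with parents $T$ and $T'$. From $t_n^{s(T')}=t_n^{\varepsilon s(T)}$ and $t_n^2\ne1$ we get $\varepsilon=s(T)s(T')$. Thus $f$ has the same sign as the match $V_{\Lambda(T)}\to V_{\Lambda(T')}$ induced by the symmetry of Step 3, and the two agree at the marker. By rigidity, $f$ is a restriction of that match. This gives (b).

*Step 5: Condition* (a) *for $V$.* The positions of $V$ and their levels do not depend on $t$. Suppose that (a) fails for some $t$, so that an old subword of $V$ contains infinitely many markers. By Definition 3, some interval $I$ containing infinitely many markers then has an increasing, letter-preserving bijection $e$ onto an interval of a word $W\in C^{\pm1}$. After shortening $I$, we may assume that it has a first or a last position $x$. Record $W$, $x$, $e(x)$, and whether $x$ is first or last.

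Suppose $t$ and $t'$ give the same record. Their intervals are then nested, and by rigidity their maps $e$ agree on the smaller one. That interval contains markers of infinitely many levels. So $t_n=t'_n$ for infinitely many $n$, and hence $t=t'$. There are at most $|C|+\aleph_0<|M|$ records, so (a) holds for some $t\in M$. $\square$

**Corollary 11.** *Let $\lambda$ be an uncountable cardinal. If each of $(G_n)$ and $(H_n)$ has at most $\lambda$ words and a marker family of size $\lambda$, then $\mathscr A(G_n)\simeq\mathscr A(H_n)$.*

*Proof.* Index the reduced words on each side by the ordinals $\alpha<\lambda$. Begin with $B=C=\varnothing$, for which $A(B)$ and $A(C)$ are trivial. At step $\alpha$, apply Proposition 10 to $\varphi$ and the $\alpha$-th word over $(G_n)$. Then apply it to the inverse of the resulting isomorphism and the $\alpha$-th word over $(H_n)$. Take unions at limit ordinals. Each step adds at most two words to $B$ and to $C$, so both have size less than $\lambda$ at every step. The union of all these maps is the required isomorphism. $\square$

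It remains to find marker families. Replacing consecutive finite runs of the $G_n$ by their free products does not change $\mathscr A(G_n)$, as was noted in [CHM15]. Indeed, a word over the $G_n$ can be read as a word over the grouped factors. This preserves and reflects equivalence. It reaches every class, as one sees by spelling out each letter, and it identifies the two subgroups of finite words.

Note also that the positions of any word embed in $\mathbb Q$. So an infinite alphabet of size $\mu$ gives at most $\mu^{\aleph_0}$ words.

*Proof of Theorem A.* Replace $G_n$ by $G_{2n-1}*G_{2n}$, which contains an element $g_n$ of infinite order. The sequences $(g_n^{\lceil rn\rceil})_n$, for real $r>0$, form a marker family of size $2^{\aleph_0}$, and there are at most $2^{\aleph_0}$ words. By Corollary 11, any two sequences as in the theorem have isomorphic archipelago groups. The constant sequences $\mathbb Z$ and $\mathbb Z_2$ are among them. $\square$

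*Proof of Theorem 5.* The map $d_k$ shows that discarding the first $k$ groups does not change $\mathscr A(G_n)$. We may therefore assume that $|G_n|\le\kappa$ for all $n$, with equality either never or infinitely often. Then we can group the $G_n$ into free products $K_1,K_2,\dots$ of at least two factors each, so that $|K_1|\le|K_2|\le\cdots$.

These cardinals have supremum $\mu=\kappa+\aleph_0$, and $\mu^{\aleph_0}=\kappa^{\aleph_0}$. The product of the $|K_n|$ over any infinite set of indices is at least $\mu$. Splitting $\mathbb N$ into infinitely many infinite sets gives $\prod_n|K_n|=\mu^{\aleph_0}$.

Write $K_n=P*Q$ with $P$ and $Q$ nontrivial. The elements $(pq)^m$, with $1\ne p\in P$, $1\ne q\in Q$ and $m\ge1$, have infinite order and are $|K_n|$ in number. Choose an injection $j_n$ of $K_1\times\dots\times K_n$ into the set of these elements. The sequences $(j_n(x_1,\dots,x_n))_n$, for $x\in\prod_nK_n$, form a marker family of size $\kappa^{\aleph_0}$. Now apply Corollary 11 with $\lambda=\kappa^{\aleph_0}$. $\square$

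## References

[CHM15] G. R. Conner, W. Hojka and M. Meilstrup, *Archipelago groups*, Proc. Amer. Math. Soc. **143** (2015), 4973–4988; arXiv:1410.8389.

[Cor20] S. M. Corson, *The Griffiths double cone group is isomorphic to the triple*, arXiv:2012.06794.

[Cor22] S. M. Corson, *The nonabelian product modulo sum*, arXiv:2206.02682.

[Cor25] S. M. Corson, *The double cone group is isomorphic to the archipelago group*, arXiv:2509.11744.

[Eda92] K. Eda, *Free $\sigma$-products and noncommutatively slender groups*, J. Algebra **148** (1992), 243–263.
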